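# A short proof of the Hirosawa–Wirth theorem on damped wave equations with stabilisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirosawa and Wirth found the exact energy decay rate for wave equations whose damping oscillates, satisfies a stabilisation condition, and has $m$ controlled derivatives. Their proof uses $m$ steps of diagonalisation. We show that their hypotheses, for every $m$, force an integral bound on the *first* derivative of the damping. The theorem then follows from two Gronwall estimates for explicit quadratic forms. The proof is self-contained, needs fewer hypotheses, and gives a two-sided estimate for every Fourier mode.

## 1. Introduction

### The theorem

Consider
$$
u_{tt}-\Delta u+2b(t)u_t=0,\qquad u(0)=u_1\in H^1(\mathbb R^n),\quad u_t(0)=u_2\in L^2(\mathbb R^n), \tag{1}
$$
with a real coefficient $2b=\mu+\sigma$ on $[0,\infty)$. Put
$$
\lambda(t)=\exp\Big(\frac12\int_0^t\mu\Big),\qquad \mathbf E(t)=\|\nabla u(t)\|_{L^2}^2+\|u_t(t)\|_{L^2}^2 .
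$$
We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. The hypotheses of [HW] are the following, for some integer $m\ge1$.

- **(H1)** $\mu>0$, $\mu'<0$ and $\limsup_{t\to\infty}t\mu(t)<1$.
- **(H2)** $\sup_t|\int_0^t\sigma|<\infty$.
- **(H3)** $\int_0^t|\exp(\int_0^\theta\sigma)-\omega_\infty|\,d\theta\lesssim\Theta(t)=o(t)$, where $\omega_\infty>0$ and $\Theta(0)=\mu(0)$.
- **(H4)** $|b^{(k)}(t)|\lesssim\Xi(t)^{-k-1}$ for $k=1,\dots,m$, where $\Xi\gtrsim\Theta$.
- **(H5)** $\int_t^\infty\Xi^{-m-1}\lesssim\Theta(t)^{-m}$.

**Theorem A** ([HW, Theorems 1 and 2]). *Assume (H1)–(H5). Then*
$$
\lambda(t)^2\,\mathbf E(t)\lesssim\|u_1\|_{H^1}^2+\|u_2\|_{L^2}^2\qquad(t\ge0).
$$
*For each nonzero pair of data, $\lambda(t)^2\mathbf E(t)$ stays between two positive constants.*

### Earlier work

Wirth [W] obtained this decay rate under derivative bounds with $\Xi(t)=1+t$. Stabilisation was introduced by Hirosawa [H] for variable propagation speeds.

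The only proof of Theorem A in full generality that I know is the original one. It has four parts:

1. Volterra equations and Neumann series in a dissipative zone.
2. Symbol classes and $m$ diagonalisations in a hyperbolic zone, with a second induction to control the imaginary parts of the phases.
3. A Peano–Baker series in an intermediate zone, which relies on the estimates of [W] for $\sigma=0$.
4. A modified wave operator and the Banach–Steinhaus theorem for the lower bound.

Goto and Hirosawa [GH] treat faster oscillations, again under $C^m$ and stabilisation conditions. Ghisi and Gobbino [GG1] use the more elementary method of polar coordinates. They treat dampings lying between two multiples of $1/t$, and dampings $(c_1+c_2\sin t^\alpha)/t$ with $\alpha>1$. They also show that resonance can slow the decay even when (H2) holds. Hirosawa and Nakajima [HN] extend that method to periodic profiles with a convex phase. The results of [GG1, HN] do not cover the class (H1)–(H5).

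The work closest in spirit to this note is [GG2]. It concerns $u''+c(t)^2Au=0$ on a bounded time interval, with $c$ between two positive constants. There Ghisi and Gobbino attach a variational problem to the corrected energies of each order, and show that all orders $k\ge2$ define the same classes of speeds. Proposition 2 below is an analogue of that saturation, with their order two corresponding to our $m=1$. Here the time interval is infinite, and the speed obtained from (1) by a change of time is in general unbounded. No result of [GG2] is used.

### What is new

We work under the following hypotheses, which follow from (H1)–(H5).

- **(A)** $\mu\ge0$ is nonincreasing and locally absolutely continuous, and $\limsup_{t\to\infty}t\mu(t)<1$.
- **(B)** $2b-\mu$ has a primitive $S$ with $|S|\le K$, where $K>0$.
- **(C$_m$)** $b\in W^{m,1}_{\rm loc}([0,\infty))$ and, for all $t\ge0$,
$$
\int_t^\infty|b^{(m)}|\le M\,H(t)^{-m},\qquad\text{where}\quad H(t)=1+\frac1K\int_0^t|S| .
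$$

Under these hypotheses, implicit constants depend only on $\mu,K,m,M$ unless stated otherwise.

**Theorem B.** *Assume (A), (B) and (C$_m$) for some $m\ge1$. There is a constant $N$ with the following property. Let $r>0$, let $v$ solve*
$$
v''+2b(t)v'+r^2v=0, \tag{2}
$$
*and put $E=r^2|v|^2+|v'|^2$. Then for all $t\ge0$,*
$$
\lambda(t)^2E(t)\approx\lambda(\tau)^2r^2|v(0)|^2+\lambda(\tau)^{-2}|v'(0)|^2,\qquad \tau=\min\{t,N/r\}. \tag{3}
$$

The main new step is that **(C$_m$) implies (C$_1$)**. This removes the diagonalisation altogether, and no higher-order energy or smoothing of the coefficient takes its place. One quadratic form, independent of $m$, replaces parts 2 and 3 of the original proof. A second one replaces part 1. Part 4 becomes unnecessary because (3) is two-sided.

The conditions $\Theta=o(t)$, $\Xi\gtrsim\Theta$ and (H4) for $k<m$ are never used.

Several ingredients are borrowed. The three zones and the substitution $e^Sv'$ come from [HW]. Lemma 1 is a variant of the Landau–Kolmogorov inequality. Adding a cross term to the energy is classical (see [M]), as is building an energy from an approximation of the coefficient [CDS, T].

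## 2. Theorem B implies Theorem A

Assume (H1)–(H5), and let $S(t)=\int_0^t\sigma-\log\omega_\infty$. Then (H1) gives (A), and (H2) gives (B). Since $|S|\le e^K|e^S-1|$, condition (H3) gives $H\lesssim1+\Theta$.

By (H4) with $k=m$ and (H5), the function $V(t)=\int_t^\infty|b^{(m)}|$ satisfies $V\lesssim\Theta^{-m}$. In particular $V\le V(0)\lesssim\mu(0)^{-m}$. Hence
$$
H^mV\lesssim(1+\Theta^m)V\lesssim1,
$$
which is (C$_m$). The required regularity is automatic, because an everywhere differentiable function with integrable derivative is absolutely continuous.

By (A) we have $1\le\lambda(s)^2\lesssim1+s$, so $1\le\lambda(\tau)^2\lesssim1+1/r$. Apply (3) to $v=\hat u(\cdot,\xi)$ with $r=|\xi|$, and integrate over $\xi\neq0$. Since $r^2+r\lesssim1+r^2$, Plancherel's theorem gives
$$
\|\nabla u_1\|_{L^2}^2+\int\frac{|\xi|}{1+|\xi|}\,|\hat u_2(\xi)|^2\,d\xi\;\lesssim\;\lambda(t)^2\mathbf E(t)\;\lesssim\;\|u_1\|_{H^1}^2+\|u_2\|_{L^2}^2 . \tag{4}
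$$
The left side is independent of $t$ and positive for nonzero data. This proves both assertions of Theorem A. ∎

From now on we assume (A), (B) and (C$_m$).

## 3. Reduction to one derivative

Write $\|f\|_I=\int_I|f|$.

**Lemma 1.** *Let $I\subset[0,\infty)$ be an interval, possibly unbounded, of length at least $h>0$. Then*
$$
\|b'\|_I\le C_m\Big(\|\mu'\|_I+h^{-2}\|S\|_I+h^{m-1}\|b^{(m)}\|_I\Big),
$$
*where $C_m$ depends only on $m$.*

*Proof.* The case $m=1$ is trivial, so let $m\ge2$. We use only the relation $2b=\mu+S'$.

Cut $I$ into pieces $[t_0,t_0+\ell]$ with $h\le\ell\le2h$. On each piece replace $b,\mu,S$ by
$$
\ell\, b(t_0+\ell x),\qquad \ell\,\mu(t_0+\ell x),\qquad S(t_0+\ell x).
$$
This preserves the relation and reduces the claim to $I=[0,1]$, $h=1$.

Let $P$ be the Taylor polynomial of $b'$ at $0$ of order $m-2$. Taylor's formula gives
$$
\|b'-P\|_I\le\|b^{(m)}\|_I .
$$
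Put $\varphi_k(x)=x^{k+2}(1-x)^2$ for $0\le k\le m-2$. The map $Q\mapsto\max_k|\int_IQ\varphi_k|$ is a norm on the real polynomials of degree at most $m-2$, since its vanishing forces $\int_IQ^2x^2(1-x)^2\,dx=0$. All norms on this space are equivalent, so
$$
\|P\|_I\lesssim\max_k\Big|\int_IP\varphi_k\Big|\le\max_k\Big|\int_Ib'\varphi_k\Big|+\|b^{(m)}\|_I .
$$
Finally, $\varphi_k$ and $\varphi_k'$ vanish at $0$ and $1$. Two integrations by parts give
$$
2\Big|\int_Ib'\varphi_k\Big|=\Big|\int_I\mu'\varphi_k+\int_IS\varphi_k''\Big|\lesssim\|\mu'\|_I+\|S\|_I .
$$
The last three displays prove the lemma. ∎

**Proposition 2.** *For all $t\ge0$,*
$$
|b(t)|\le\int_t^\infty|b'|\lesssim\frac1{H(t)} .
$$

*Proof.* The function $H$ is nondecreasing and $1$-Lipschitz, with $H(0)=1$. So each nonempty set
$$
I_j=\{s\ge0:\ 2^j\le H(s)<2^{j+1}\},\qquad j=0,1,2,\dots,
$$
is an interval of length at least $2^j$. If $H$ is bounded, the last one is a half-line.

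The definition of $H$ gives $\|S\|_{I_j}\le K2^j$, and (C$_m$) gives $\|b^{(m)}\|_{I_j}\le M2^{-jm}$. Lemma 1 with $h=2^j$ therefore yields
$$
\|b'\|_{I_j}\lesssim\|\mu'\|_{I_j}+2^{-j}.
$$
Let $t\in I_k$, and let $s_k=\min I_k$. By (A),
$$
\mu(s_k)\lesssim(1+s_k)^{-1}\le H(s_k)^{-1}=2^{-k}.
$$
Summing over $j\ge k$ and using the monotonicity of $\mu$, we get
$$
\int_t^\infty|b'|\lesssim\mu(s_k)+2^{-k}\lesssim2^{-k}\le\frac2{H(t)} .
$$
In particular $b$ has a limit at infinity. This limit is $0$, because $\int_0^t2b=\int_0^t\mu+S(t)-S(0)=o(t)$. Hence $|b(t)|\le\int_t^\infty|b'|$. ∎

## 4. Two Gronwall estimates

Equation (2) has real coefficients, and both sides of (3) are sums of contributions from $\operatorname{Re}v$ and $\operatorname{Im}v$. So we may assume that $v$ is real and not identically zero. Then $E>0$ everywhere, by uniqueness.

**Lemma 3.** *Suppose that $2b=a+R'$ on $[s,t]$, where $a$ and $R$ are real and absolutely continuous, and*
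$$
|a|\le r,\qquad|R|\le K,\qquad\int_s^t\Big(\frac{|a'|}r+r|R|\Big)\le L .
$$
*Then $\lambda(t)^2E(t)\approx\lambda(s)^2E(s)$, with constants depending only on $K$ and $L$.*

*Proof.* Put $y=e^Rv'$. Equation (2) becomes
$$
v'=e^{-R}y,\qquad y'=-ay-r^2e^Rv .
$$
Let
$$
F=r^2v^2+y^2+avy .
$$
Since $|avy|\le\frac12(r^2v^2+y^2)$, we have $F\approx r^2v^2+y^2\approx E$. Differentiation gives
$$
F'+aF=a'vy+2r^2(e^{-R}-e^R)\,vy+a(e^{-R}-1)\,y^2+a(1-e^R)\,r^2v^2 .
$$
Now use $|vy|\lesssim F/r$, $|a|\le r$ and $|e^{\pm R}-1|\lesssim|R|$ to obtain
$$
|(\log F)'+a|\lesssim\frac{|a'|}r+r|R| . \tag{5}
$$
Integrating, we find $F(t)\exp(\int_s^ta)\approx F(s)$. Finally $a-\mu=(S-R)'$ and $|S-R|\le2K$, so $\exp(\int_s^ta)\approx\lambda(t)^2/\lambda(s)^2$. ∎

**Lemma 4.** *Let $N>0$. If $0\le t\le N/r$, then*
$$
E(t)\approx r^2v(0)^2+\lambda(t)^{-4}v'(0)^2,
$$
*with constants depending only on $\mu$, $K$ and $N$.*

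*Proof.* Let $p(s)=\exp(\int_0^s2b)$. Then $(pv')'=-r^2pv$, and $p\approx\lambda^2$ by (B).

Fix $t>0$ and put $q(s)=p(t)/p(s)$. By (A) there is $\kappa\in(0,1)$ with $\mu(s)\le\kappa/s$ for all large $s$. Since $\mu\ge0$, it follows that
$$
1\lesssim q(s)\lesssim(t/s)^\kappa\qquad(0<s\le t).
$$
The functions $x(s)=rp(t)v(s)$ and $y(s)=p(s)v'(s)$ satisfy $x'=rqy$ and $y'=-rq^{-1}x$. So $G=x^2+y^2$ satisfies
$$
|(\log G)'|\le r\,|q-q^{-1}|\lesssim r\,(t/s)^\kappa .
$$
The integral of the right side over $(0,t)$ is $rt/(1-\kappa)\le N/(1-\kappa)$. Hence $G(t)\approx G(0)$, that is,
$$
p(t)^2E(t)\approx p(t)^2r^2v(0)^2+v'(0)^2 .
$$
Divide by $p(t)^2\approx\lambda(t)^4$. ∎

## 5. Proof of Theorem B

By (A) and Proposition 2, we can fix $N>0$ such that, for all $t\ge0$,
$$
t\mu(t)\le N,\qquad 2|b(t)|\le2\int_t^\infty|b'|\le\frac N{H(t)} .
$$
Put
$$
t_1=N/r,\qquad t_2=\inf\{t\ge t_1:\ H(t)\ge N/r\}\in[t_1,\infty].
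$$

*Between $t_1$ and $t_2$*, take $(a,R)=(\mu,S)$. Both $|a|$ and $\int_{t_1}^{t_2}|a'|$ are at most $\mu(t_1)\le r$. Also $r\int_{t_1}^{t_2}|S|\le KN$, because $H<N/r$ on $[t_1,t_2)$. So Lemma 3 applies on every compact subinterval, with $L=1+KN$.

*After $t_2$*, if $t_2<\infty$, take $(a,R)=(2b,0)$. Both $|a|$ and $\int_{t_2}^\infty|a'|$ are at most $N/H(t_2)\le r$. So Lemma 3 applies on every compact subinterval, with $L=1$.

Together these give $\lambda(t)^2E(t)\approx\lambda(t_1)^2E(t_1)$ for all $t\ge t_1$. Thus, for every $t\ge0$,
$$
\lambda(t)^2E(t)\approx\lambda(\tau)^2E(\tau),\qquad\tau=\min\{t,t_1\}.
$$
Lemma 4 at time $\tau$ now gives (3). This proves Theorem B, and with it Theorem A. ∎

## 6. Two remarks

**The rescaled energy has a limit.** Let $p(t)=\exp(\int_0^t2b)$ and fix $r>0$. For large $t$ we have $2|b|\le r$, so (5) with $(a,R)=(2b,0)$ gives $|(\log(pF))'|\lesssim|b'|/r$, which is integrable. Also $F/E\to1$, because $b\to0$. Hence $pE$ converges for every mode. By (3) and dominated convergence, $p(t)\mathbf E(t)$ converges. By (4), the limit is positive for nonzero data.

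**Example 3.5 of [HW].** This example (numbered as in the arXiv version) is meant to illustrate large $m$, and it may seem to conflict with Proposition 2. There $\sigma$ consists of bumps $\delta_j\chi(\delta_j(t-t_j))$, with $\int\chi=0$ and $\delta_j\to0$. Each bump is counted as contributing at most $2$ to $\int|S|$. Its actual contribution is $\delta_j^{-1}\|X\|_{L^1}$, where $X$ is the compactly supported primitive of $\chi$. So (H3) does not hold with the rate $\Theta$ stated there, and there is no conflict. This does not affect the theorems of [HW].
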